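\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gate}{\operatorname{gate}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}

\title[Commensurator rigidity of random quotients]{Random quotients of the modular group are commensurator rigid at every density below $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

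\begin{document}

\begin{abstract}
Let $G$ be a quotient of $PSL(2,\mathbb Z)$ by random relators of equal length, at any density $0\le d<1/2$. The number of relators may be constant. We prove that, with probability tending to one, every isomorphism between finite index subgroups of $G$ is conjugation by an element of $G$. We deduce that two generic quotients are commensurable only if they have the same labelled Cayley graph, up to the outer automorphism of the modular group. For $d<1/4$ we find the asymptotic number of commensurability types.
\end{abstract}

\maketitle

\section{Introduction}

A group given by long random relators is hyperbolic, and it remains so when the number of relators grows exponentially, up to the critical density $1/2$ \cite{Gr,Ol1}. Randomness also forces rigidity. Kapovich, Schupp and Shpilrain \cite{KSS} showed that a generic one-relator group determines its presentation. Kapovich and Schupp \cite{KS} proved this for any fixed number of relators over the modular group, and Kapovich \cite{Ka} recently proved it over free groups.

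These theorems are modelled on Mostow rigidity. However, Mostow's theorem applies to all finite covers of a manifold at once, so it also describes the isomorphisms between finite index subgroups. We obtain such a description for random quotients of the modular group, for any number of relators from one up to the critical density.

\begin{conv}[The modular group]
Let $M=\langle a,b\mid a^2=b^3=1\rangle$, and let $\eta$ be the automorphism fixing $a$ and inverting $b$. Words are written in the alphabet $\{a,b,b^{-1}\}$, so the cyclically reduced words that we use have even length $n=2\ell$. For a tuple $\tau$ of such words put $G_\tau=M/\ncl\tau$.
\end{conv}

\begin{notation}
Two groups are \emph{commensurable} if they have isomorphic finite index subgroups. The group $\Comm(G)$ consists of the isomorphisms between finite index subgroups of $G$, two being identified if they agree on a finite index subgroup.
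\end{notation}

\begin{defn}[Genericity]
A function $m=m(n)\ge1$ has \emph{density} $d$ if $\ell^{-1}\log_2m\to d$. In particular, constants have density $0$. A set $Q$ of tuples is \emph{generic} if a uniformly random $m$-tuple of cyclically reduced words of length $n$ lies in $Q$ asymptotically almost surely (a.a.s.), that is, with probability tending to $1$.
\end{defn}

\begin{theor}[Commensurator Rigidity]\label{A}
Let $m$ have density $d$, where $0\le d<1/2$. There is a generic set $Q$ of $m$-tuples with the following properties.
\begin{enumerate}
\item For $\tau\in Q$, every isomorphism between finite index subgroups of $G_\tau$ is the restriction of conjugation by a unique element of $G_\tau$. Thus $\Comm(G_\tau)=G_\tau$.
\item For $\tau\in Q$, every group commensurable with $G_\tau$ maps with finite kernel onto a finite index subgroup of $G_\tau$.
\item For $\tau,\tau'\in Q$ with relators of the same length, $G_\tau$ and $G_{\tau'}$ are commensurable if and only if $\ncl{\tau'}$ equals $\ncl\tau$ or $\eta(\ncl\tau)$.
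\item If $d<1/4$, the condition in (3) holds if and only if $\tau'$ is obtained from $\tau$ by reordering, cyclically permuting and inverting relators, and possibly applying $\eta$ to the whole tuple.
\end{enumerate}
\end{theor}

For constant $m$ and subgroups of index one, this gives the completeness and isomorphism rigidity of \cite[Theorem A]{KS}. In two respects we obtain less than \cite{KS}: all relators have the same length, and we do not prove exponential convergence. The bound $1/2$ is optimal, since above it $G_\tau$ is a.a.s.\ finite \cite{EKMNS}. The restriction in (4) is natural. Above density $1/4$ two relators can share half their length, and one of them can then be traded for the outer boundary of their union.

\begin{theor}[Counting Commensurability Types]\label{B}
Let $m$ have density $d<1/4$. The number of commensurability types of quotients of $M$ by $m$ cyclically reduced words of even length $n$ is asymptotic to
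\[
\frac{(2^{n/2+1})^m}{2\,m!\,(2n)^m}.
\]
\end{theor}

For constant $m$ this is also the number of isomorphism types \cite[Theorem C]{KS}.

The proofs in \cite{KSS,KS,Ka} use the method of Arzhantseva and Ol'shanskii \cite{AO}, which controls subgroups of bounded rank. Here neither the index nor the rank is bounded. Mangioni \cite{Ma} proved commensurator rigidity for random quotients of mapping class groups, where the ambient group is already rigid; the modular group is virtually free and is not. Lazarovich \cite{La} showed that isomorphic finite index subgroups of a non-elementary hyperbolic group have the same index. Lazarovich, Krishna and Mj \cite{LKM} bounded the average distortion of commensurations of certain hyperbolic groups, by a constant depending on the group. Averaging over a finite index subgroup is also our starting point, but we need estimates that are uniform in the presentation.

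The group $\Comm(G)$ acts on the compactly supported cohomology $H^2_c(X)$ of the Cayley complex, and each $2$-cell defines a class there. We first show that a commensuration matches most cells with cells, locally isometrically. At density zero this comes from representatives of least weight. At positive density, where small cancellation is not available, it comes from a dimension count. A union bound over local data then shows that matched cells carry the same relator. Finally, a fixed point argument in Hilbert space, in the spirit of Bergman and Lenstra \cite{BL}, turns ``most cells, for every commensuration'' into an exact statement.

The first moment argument of Section~\ref{s2} is due to Gromov and Ollivier \cite{Gr,Ol1,Ol2}; see \cite{EKMNS} for free products. The closure operation of Section~\ref{s3} is that of Shelah and Spencer \cite{SS} and Hrushovski \cite{Hr}. Lemma~\ref{short} uses a standard shortening argument, applied to random groups in \cite{KV}.

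We have not been able to prove the following stronger statement. Our averages over $H\backslash X$ have no evident substitute for a general quasi-isometry.

\begin{conj}
At every density $d<1/2$, a.a.s.\ every quasi-isometry of $G_\tau$ is at bounded distance from a left translation.
\end{conj}

\section{The generic conditions}\label{s2}

\begin{conv}[The complex $X$]
Write $G=G_\tau$ and $s_\pm=ab^{\pm1}$. Up to cyclic permutation, a relator is a random word of length $\ell$ in the letters $s_\pm$. The group $M$ acts on the trivalent tree $T$, simply transitively on \emph{darts} (oriented edges). The base dart $x_0$ is reversed by $a$ and rotated about its origin by $b$. The two continuations of $gx_0$ are $gs_\pm x_0$, so letters record turns.

Below density $1/2$ the free factors of $M$ a.a.s.\ embed in $G$ \cite[Theorem 1.2]{EKMNS}; this passes to subtuples, and so covers $d=0$. Thus $\Gamma=T/\ncl\tau$ is trivalent. Attach a $2$-cell, called simply a \emph{cell}, along each relator read from each dart. The resulting complex $X$ is simply connected. The group $G$ acts freely on cells and simply transitively on darts.

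A \emph{pointed cell} $\omega$ is a cell $c(\omega)$ with an orientation and a starting edge. Its darts are $\omega(i)$, $i\in\mathbb Z/\ell$, and distances along a cell are measured in $\mathbb Z/\ell$. Each dart starts $N=2m\ell$ pointed cells. Put $t_0=\log_2N=(d+o(1))\ell$. Paths are reduced. Chains and cochains have coefficients in $\mathbb F_2$ and are identified with finite sets; $\delta$ is the coboundary.
\end{conv}

\begin{conv}
This section lists countably many properties that hold a.a.s. By a diagonal argument there is a generic set $Q$ such that all of them hold along every sequence in $Q$ with $\ell\to\infty$. Later we argue about an arbitrary such sequence and an arbitrary sequence of commensurations. Hence we may pass to subsequences, and the conclusions are uniform. We finally discard small $\ell$.

A subcomplex is \emph{bounded} if it is a connected union of $O(1)$ cells and $O(1)$ paths of length $O(\ell)$. For a finite subcomplex $Y$ with $e(Y)$ edges and $f(Y)$ cells put
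\[
\Delta(Y)=e(Y)/\ell-(1-d)f(Y).
\]
Note that $\Delta(Y\cup Y')+\Delta(Y\cap Y')=\Delta(Y)+\Delta(Y')$.
\end{conv}

\begin{lem}\label{equi}
For each fixed $\alpha<1$, a.a.s.\ every path of length $s\le\alpha t_0$ begins $(1+o(1))N2^{1-s}$ pointed cells. If $d=0$, a.a.s.\ all pieces have length less than $P=\lceil4t_0\rceil$.
\end{lem}

\begin{proof}
The occurrences of a word at the various positions are events each of which depends on $O(s)$ others. Their expected number is at least $N^{1-\alpha}$, so Chernoff's bound applies. The second claim is a first moment estimate. Two positions give a piece of length $P$ with probability $O(N^{-4})$, except for $O(Nt_0)$ overlapping pairs, for which the probability is $O(N^{-2})$.
\end{proof}

\begin{lem}\label{count}
The following hold a.a.s.
\begin{enumerate}
\item Every reduced disc or spherical diagram $D$ in $X$ with $|D|$ cells satisfies $|\partial D|\ge(1-2d-o(1))\ell|D|$.
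\item For each fixed bound and all $u$, the bounded subcomplexes with $\Delta\le u$ form at most $2^{(u+o(1))\ell}$ orbits under $G$. In particular, every subcomplex with $O(1)$ cells has $\Delta\ge-o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{pattern} consists of $k=O(1)$ cyclic words of length $\ell$ and $O(1)$ linear words of length $O(\ell)$, made of unknown letters. It specifies which cyclic words are to be the same relator, and it identifies $O(1)$ pairs of intervals, directly or inversely. No position of a relator may be identified with another copy of the same position. There are polynomially many patterns. We claim that a pattern with $v$ classes of identified letters has at most $2^{v-(1-d)k\ell+o(\ell)}$ solutions in relators of $\tau$.

Order the distinct relators by decreasing multiplicities $\mu_1\ge\dots\ge\mu_j$, and order letters by relator and then by position. Call a letter \emph{bound} if its class contains an earlier one. Suppose that $v_0$ classes meet the cyclic words, and that $b_i$ positions of the $i$th relator have a bound copy. Then $\sum\mu_ib_i\ge k\ell-v_0$. Put $D_i=\sum_{h\le i}(d\ell-b_h)$. The expected number of choices for the first $i$ relators is at most $2^{D_i+o(\ell)}$. By Markov's inequality the same bound holds a.a.s.\ for the actual number, for all patterns and all $i$. If there is a solution, then every $D_i\ge-o(\ell)$. With $\mu_{j+1}=0$ we get
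\[
D_j-o(\ell)\le\sum_i(\mu_i-\mu_{i+1})D_i=\sum_i\mu_i(d\ell-b_i)\le v_0-(1-d)k\ell .
\]
The remaining letters have $2^{v-v_0}$ values. This proves the claim.

(1) We may assume that $D$ is nonsingular, so that it has $O(|D|)$ arcs. Fix $\eps>0$. By the planar separator theorem \cite{LT}, we can delete $\eps|D|$ cells so that the rest fall into clusters of $O_\eps(1)$ cells, with no edge shared by different clusters. After deleting $\eps|D|$ more, each cluster has $O_\eps(1)$ arcs. Since $D$ is reduced, a cluster of $k$ cells solves a pattern whose classes have at most two letters. Thus $v\ge(1-d-o(1))k\ell$, and at least $(1-2d-o(1))k\ell$ letters are unmatched. An unmatched letter lies on $\partial D$, or on a deleted cell, or at an end of an arc. Sum over the clusters and let $\eps\to0$.

(2) By (1), $\Gamma$ has girth at least $(1-2d-o(1))\ell$. A bounded subcomplex $Y$ is a union of $O(1)$ paths shorter than half the girth, and two such paths have connected intersection. So $Y$ has $O(1)$ branch vertices. Identifying letters that describe the same turn gives a pattern with $v\le e(Y)+O(1)$. Its solution and $O(1)$ further data determine $Y$ up to translation.
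\end{proof}

By (1), $X$ is aspherical, hence contractible. Every $1$-cycle $\gamma$ therefore bounds a unique $2$-chain, its \emph{filling}, which has $O(|\gamma|/\ell)$ cells. Rescaling by $1/\ell$ shows that $\Gamma$ is $O(\ell)$-hyperbolic \cite[III.H.2.9]{BH}.

A nontrivial element of $G$ can fix only vertices and midpoints of edges. By Smith theory a nontrivial finite $p$-subgroup has an acyclic fixed set, which is thus one point. Hence finite subgroups have order at most $6$, and the centralizer of any nontrivial element is finite or virtually cyclic.

Let $\Omega$ be the set of pointed cells starting with $x_0$. Its elements are directed positions in relators, so they can be shifted. Put $\rho=2\lfloor0.45t_0\rfloor$. Let $\omega^{\to}$ and $\omega^{\gets}$ be the words formed by the $\rho$ turns after and before $\omega(0)$.

\begin{lem}\label{label}
Fix $0<\eps<1/100$. The following holds a.a.s.\ for all maps $\Phi^{\to},\Phi^{\gets}$ assigning to each word of length $\rho$ a set of at most $N^\eps$ such words. Call $(\omega,\omega')\in\Omega^2$ \emph{predicted} if $\omega'^{\to}\in\Phi^{\to}(\omega^{\to})$ and $\omega'^{\gets}\in\Phi^{\gets}(\omega^{\gets})$. Call it \emph{trivial} if $\omega'$ is a shift of $\omega$ by at most $10\eps t_0$. Then there is no family of $N^{1-5\eps}$ nontrivial predicted pairs with distinct first entries and distinct second entries.
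\end{lem}

\begin{proof}
Fix the maps. If the $2\rho$ letters used by $\omega$ are disjoint from those used by $\omega'$, the pair is predicted with probability $O(N^{2\eps-1.8})$. There are $O(N\rho)$ other pairs. If such a pair is nontrivial, one of the two words of $\omega'$ has at least $10\eps t_0$ positions outside the corresponding word of $\omega$; for opposite directions this uses $\ell-2\rho\ge0.2t_0$. It is then predicted with probability at most $N^{-9\eps}$. The sum of all these probabilities is $\Sigma=O(\rho N^{1-9\eps})$.

A family as in the statement contains $k\ge N^{1-5\eps}/O(\rho)$ pairs using disjoint sets of letters. The probability of this is at most $\Sigma^k/k!\le2^{-k}$. There are only $\exp O(\rho N^{0.9+\eps})$ choices for the maps.
\end{proof}

When $d=0$ we also require the condition $Q_m(1/120)$ of \cite{KS}. It involves at most two relators at a time and fails for a given pair with exponentially small probability, so it holds a.a.s.

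\begin{conv}[Commensurations]
Let $\psi:H\to H'$ be an isomorphism between finite index subgroups of $G$. The $\ell^2$-Euler characteristic of $H$ is $[G:H](m-1/6)\neq0$ \cite{CG}, so $[G:H]=[G:H']$. We let $H$ act directly on one copy of $X$, the \emph{source}, and through $\psi$ on another, the \emph{target}. Invariance and equivariance refer to these actions. Choices are made equivariantly whenever stabilizers are trivial.

The \emph{mass} of an $H$-set with finite stabilizers is $[G:H]^{-1}\sum1/|\mathrm{Stab}|$, summed over its orbits. In either copy, darts, cells and pointed cells have masses $1$, $m$ and $N$. The mass of an invariant relation can be computed by counting over either coordinate. Random objects are chosen according to mass.

The map $\psi$ defines a quasi-isometry of $X$, up to bounded distance. Since $X$ is contractible and cocompact, this induces an automorphism $\psi^*$ of $H^2_c(X)$ \cite{Ro}. The maps $\psi_*=(\psi^*)^{-1}$ define an action of $\Comm(G)$ extending that of $G$. We use the same letter for a cell and its class.
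\end{conv}

Sections~\ref{s4} and~\ref{s5} prove the following.

\begin{thm}[Matching Theorem]\label{match}
After shrinking $H$, there are an invariant set $\mathcal P$ of pairs $(c,\sigma)$ of a source cell and a target cell, and for each source dart $x$ an equivariant set $\A(x)$ of $N^{o(1)}$ target darts, such that:
\begin{enumerate}
\item the cells $\sigma$ not occurring in $\mathcal P$ have mass $o(m)$, and every other $\sigma$ is embedded, is convex, and satisfies $\psi^*\sigma=\sum_{(c,\sigma)\in\mathcal P}c$;
\item every cell occurs in at most $N^{o(1)}$ pairs;
\item outside a set of mass $o(N)$, each $(\omega,\sigma)$ with $(c(\omega),\sigma)\in\mathcal P$ admits a pointing $\omega'$ of $\sigma$ with $\omega'(i)\in\A(\omega(i))$ for $i=0,\pm\rho$.
\end{enumerate}
\end{thm}

\section{Cells and finite sets}\label{s3}

If $d>0$, put $\kappa=\min(d,1-2d)/10$ and let $t$ be the largest odd integer at most $\kappa\ell/2$. If $d=0$, put $t=\lfloor t_0/10\rfloor$.

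\begin{lem}\label{half}
Let $z$ be a $2$-chain with $\partial z\subseteq Y\cup\gamma\cup E$, where $Y$ is a subcomplex, $\gamma$ is a geodesic and $E$ is a set of edges. Then the cells of $z\setminus Y$ contain at most $\ell|z\setminus Y|/2+|E|$ edges outside $Y$.
\end{lem}

\begin{proof}
Put $z'=z\setminus Y$, so that $\partial z'\subseteq Y\cup\gamma\cup E$. Between two consecutive spheres about the origin of $\gamma$, the cycle $\partial z'$ has an even number of edges and $\gamma$ has at most one. Hence $|\partial z'\setminus Y|\le|\partial z'\cap Y|+2|E|$. An edge of $z'$ not in $\partial z'$ is traversed at least twice. So if $z'$ has $e$ edges outside $Y$, then $\ell|z'|\ge2e-|\partial z'\setminus Y|+|\partial z'\cap Y|\ge 2e-2|E|$.
\end{proof}

\begin{defn}[Closures, for $d>0$]
Put $\size(Y)=1+e(Y)/\ell+f(Y)$. Fix $C_0\ge1$ such that, for $s\ge 1$, cycles of length at most $10s\ell$ have fillings with at most $C_0s$ cells. Call $Y$ \emph{closed} if adding at most $C_0\size(Y)$ cells never lowers $\Delta$ by more than $\kappa$.

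Let $\Lambda$ be bounded and fix $0<\eps\le\kappa$, as small as will be needed. As long as some set of at most $4C_0\size$ cells lowers $\Delta$ by more than $\eps$, add it. Discard any new components, which have $\Delta\ge-o(1)$. Since $\Delta\ge-o(1)$ throughout, this stops after $O(1)$ steps. The result is a bounded closed complex $\overline\Lambda$, a \emph{closure} of $\Lambda$.
\end{defn}

\begin{lem}\label{closed}
Let $d>0$, and let $Y$ be bounded and closed.
\begin{enumerate}
\item If $\gamma$ is a geodesic and $|E|\le\kappa\ell$, then every cycle in $Y\cup\gamma\cup E$ of length at most $10\ell\size(Y)$ has its filling in $Y$. In particular $Y$ is convex.
\item For every $C$ there is $D$ such that, if $Y$ contains a geodesic of length $\lceil D\ell\rceil$, then every geodesic whose ends are within $C\ell$ of its ends meets $Y$.
\item Fix $0<u\le\kappa$. All but $2^{(d-u+3\eps)\ell}$ of the cells $\sigma$ meeting a closure $\overline\Lambda$ are embedded, meet $\overline\Lambda$ in an arc of length at most $u\ell$, and have $\overline\Lambda\cup\sigma$ convex.
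\end{enumerate}
\end{lem}

\begin{proof}
For a filling $z$ as in (1), with $E$ arbitrary, closedness and Lemma~\ref{half} give
\[
(1/2-d)\,|z\setminus Y|\le\kappa+|E|/\ell .
\]
This proves (1). For (2), let $E$ be two paths joining the ends. The second geodesic lies in $Y\cup E\cup z$, so it has only $O((C+1)\ell)$ edges outside $Y$.

(3) Call $\sigma$ \emph{bad} if $\Delta(\overline\Lambda\cup\sigma\cup S)<\Delta(\overline\Lambda)+d-u$ for some set $S$ of at most $C_0\size(\overline\Lambda\cup\sigma)$ cells. At a cost of $o(1)$ we may take this union connected. Form the union of $k$ such complexes, one at a time. Each meets the previous ones in a complex with $\Delta\ge\Delta(\overline\Lambda)-\eps$, so it adds at most $d-u+\eps+o(1)$ to $\Delta$. If there are $B$ bad cells, Lemma~\ref{count}(2) gives
\[
B^k\le2^{(\Delta(\overline\Lambda)+k(d-u+\eps)+o(1))\ell}.
\]
A large fixed $k$ gives the required bound on $B$.

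If $\sigma$ is not bad, it has at least $(1-u)\ell$ edges outside $\overline\Lambda$, and $\overline\Lambda\cup\sigma$ is closed. By (1), the $1$-skeleton of a closed bounded complex has rank equal to its number of cells. So the new edges raise the rank by one. They form either an arc with both ends on $\overline\Lambda$, or a loop on a stalk, and $\partial\sigma$ makes one excursion through them. The rest of $\partial\sigma$ is shorter than the girth, hence embedded. Since $\partial\sigma$ is cyclically reduced, this excludes the stalk.
\end{proof}

Two vertices at distance at most $\ell$ are therefore joined by $O(1)$ geodesics, since these all lie in one bounded complex. Applying (3) to a single vertex shows that all but a proportion $o(1)$ of the cells are embedded and convex.

Now let $d=0$. Euler's formula and uniqueness of fillings give
\begin{equation}\label{iso0}
|\partial z|\ge(\ell-6P)|z|
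\end{equation}
for every $2$-chain $z$. The only circles of length at most $\ell$ are cell boundaries. Hence cells are embedded and convex, and two cells meet, if at all, in an arc shorter than $P$. For cells $c\ne\tilde c$, let $\gate(c,\tilde c)$ be the set of last vertices on $c$ of geodesics from $c$ to $\tilde c$.

\begin{lem}\label{gate}
Let $d=0$. Suppose that an embedded circle consists of a nontrivial arc of $c$, two geodesics issuing from its ends, and an arc of another cell $\tilde c$. The last arc and the cell $\tilde c$ may be absent. Suppose that the arcs have length at most $\ell/2$ and that the geodesics contain no edge of $c$ or $\tilde c$. Then some cell $\sigma\ne c$ contains the arc of $c$ and initial segments of length $\lfloor\ell/3\rfloor$ of both geodesics. Moreover, every gate has diameter at most $3P$.
\end{lem}

\begin{proof}
By Greendlinger's lemma \cite[Chapter V]{LS}, the circle either bounds a cell, or contains two arcs with disjoint interiors, each of length at least $\ell-3P$ and lying on a cell $\sigma$. Such a $\sigma$ cannot be $c$ or $\tilde c$, which cover at most $\ell/2+P$ of the circle. So $\sigma$ covers less than $P$ of each cell arc and at most $\ell/2$ of each geodesic. Thus it covers more than $\ell/3$ of both geodesics. Only one of the two arcs can pass between the geodesics on the side of $\tilde c$. This proves the first claim.

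Let $v,v'\in\gate(c,\tilde c)$ be more than $3P$ apart. Stop the corresponding geodesics when they reach $\tilde c$, and close up with short arcs of $c$ and $\tilde c$. If the geodesics meet, cut at their first intersection. Otherwise, if the two arcs meet, cut at $c\cap\tilde c$ and keep the longer part of $[v,v']$. In every case we get a circle as above whose arc of $c$ is longer than $P$. This contradicts the first claim.
\end{proof}

\begin{lem}\label{height}
Let $o$ be a vertex and $h=\dist(o,\cdot)$.
\begin{enumerate}
\item Let $d>0$ and let $p$ be a path with $1\le|p|\le t$. Among the pointed cells beginning with $p$, a proportion at most $2^{-t/10}$ contain a vertex with $h\le1+\min_ph$ at distance at least $t/3$ from $p$ along the cell.
\item Let $d=0$ and $s\le t$. Only $O(s2^{-s/4}N)$ cells through a vertex $x$ contain a vertex $\tilde x$ with $\dist(x,\tilde x)\ge s$ and $h(\tilde x)\le h(x)$.
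\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Lambda$ consist of $p$ and the first $\lceil D\ell\rceil$ edges of a geodesic from $p$ to $o$, or the whole geodesic if it is shorter. By hyperbolicity and Lemma~\ref{closed}(2), every geodesic to $o$ from a point within $\ell$ of $p$ meets $\overline\Lambda$. Apply Lemma~\ref{closed}(3) with $u\ell=|p|+t/9$ and $\eps$ small. By Lemma~\ref{equi}, the exceptions have proportion at most $2^{-t/10}$. Any other cell $c\supseteq p$ meets $\overline\Lambda$ in an arc within $t/9$ of $p$. By convexity, a geodesic to $o$ from a vertex at distance at least $t/3$ from $p$ runs along $c$ to an end of this arc. So that vertex has height at least $\min_ph+2t/9-t/9$.

(2) Fix a geodesic $\gamma$ from $x$ to $o$. Let $v$ be its last vertex on $c$, and let $\tilde v$ be the last vertex on $c$ of a geodesic from $\tilde x$ to $o$. From $h(\tilde x)\le h(x)$ we get $s\le2\dist(x,v)+2\dist(v,\tilde v)$. If $\dist(x,v)\ge s/4$, then $c$ contains the first $s/4$ edges of $\gamma$. Otherwise $\dist(v,\tilde v)\ge s/4$. By Lemma~\ref{gate}, $[v,\tilde v]$ lies on a cell that follows $\gamma$ from $v$ for $\lfloor\ell/3\rfloor$ steps, and this cell is determined by $\gamma$. In both cases $c$ contains one of $O(s)$ fixed paths of length $\lfloor s/4\rfloor$. Apply Lemma~\ref{equi}.
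\end{proof}

\begin{prop}\label{finite}
Let $s\le t$ if $d=0$, and $s=t$ if $d>0$. Let $A$ be a finite set of vertices. Only $O(s^22^{-s/10}N|A|)$ pointed cells start in $A$ and return to $A$ at distance at least $s$ along the cell.
\end{prop}

\begin{proof}
Fix $o$. On each cell choose the lowest position that lies in $A$. Positions in $A$ at distance at least $s/2$ from it are exceptions in Lemma~\ref{height}. There are at most $s+1$ other positions, and a cell that we are counting has at least one exception.
\end{proof}

\begin{lem}\label{expand}
Let $s$ be a large constant if $d=0$, and $s=t$ if $d>0$. If a finite set $\alpha$ of edges has least size among the sets $\alpha+\delta\beta$ with $\beta$ finite, then $N|\alpha|=O(s|\delta\alpha|)$. In particular, distinct cells have distinct nonzero classes in $H^2_c(X)$.
\end{lem}

\begin{proof}
Call a vertex \emph{bad} if more than $1/1000$ of the pointed cells starting there meet $\alpha$ at distance at least $s$ along the cell. Apply Proposition~\ref{finite} to the bad vertices together with the ends of the edges of $\alpha$. It shows that there are at most $|\alpha|/10$ bad vertices.

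Call any other vertex \emph{odd} if more than $1/100$ of its pointed cells lie in $\delta\alpha$. An odd vertex starts at least $N/100$ pointed cells in $\delta\alpha$ that meet $\alpha$ only within distance $s$. Each cell is counted $O(s)$ times, so there are $O(s|\delta\alpha|/N)$ odd vertices.

Let $x$ be neither bad nor odd. Consider the parity of $\alpha$ along a random path from $x$ of length $s$ or $s+1$ with a prescribed first edge. By Lemma~\ref{equi}, independent parities for two different first edges agree with probability at least $0.96$. Hence all these parities take one value $\beta(x)$, each with probability at least $0.9$. If both ends of an edge $e=xx'$ are of this kind, comparison of paths through $e$ gives $\alpha(e)=\beta(x)+\beta(x')$. Put $\beta=0$ elsewhere. Then $\beta$ has finite support and
\[
|\alpha|\le|\alpha+\delta\beta|\le0.3|\alpha|+O(s|\delta\alpha|/N).\qedhere
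\]
\end{proof}

\section{The Matching Theorem at positive density}\label{s4}

Let $d>0$. This section applies equally when the target is the complex of another tuple in $Q$ with the same $m$ and $\ell$, and $\psi$ is an isomorphism between the two groups.

\begin{lem}\label{short}
There are a constant $C=C(d)$ and an equivariant map $f$ from source darts to target vertices with the following property. Let $x,x'$ be random darts issuing from the ends of a random path of length $u\le t$. Then $\lambda=\dist(fx,fx')$ satisfies $\E\lambda^2\le C\ell^2$ and $\mathbb P(\lambda>C\ell)=o(1)$.
\end{lem}

\begin{proof}
A \emph{flag} is a dart with one of $100$ colours. A \emph{$u$-step} is a path of length $u$ with a flag at each end. We construct $f$ on flags and at the end restrict it to one colour. Choose $f$ equivariant and minimizing the mean of $\lambda$ over $t$-steps. A minimum exists because this mean takes discrete values. To each step $p$ assign a geodesic $\gamma(p)$ between the images of its flags. Let $B^2$ be the mean of $\lambda^2$ over $t$-steps.

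It suffices to treat $u=t$. Indeed, for even $u$, branch off at the midpoint to reach a flag that is a random $t$-step away from both ends. For odd $u$, extend the path to length $t$; the extension has even length. So $\lambda$ is always bounded by a sum of three variables distributed as for $t$-steps.

Fix a $t$-step from $x$ to $x'$ with $\lambda>C_1\ell$, where $C_1$ is large. Move $f(x)$ a distance $C_1\ell$ along the geodesic towards $f(x')$, and extend the move equivariantly. Consider the $t$-steps from $x$ to flags $\tilde x$. At most $1/100$ of them end in the orbit of $x$. Any other such step lengthens by at most $C_1\ell$. It shortens by $C_1\ell-O(\ell)$ if the Gromov product $(f\tilde x\mid fx')_{fx}$ is at least $C_1\ell$. By minimality, this product is that large for a proportion at most $0.52$ of the steps. So it is less than $C_1\ell$ for at least $1/5$ of the steps that continue our path backwards.

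Cut a random cell into $O(1)$ steps $p_i$ of length at most $t$, with random flags at the corners, so that $p_{-1},p_0,p_1$ are consecutive of length $t$. Write $\gamma_i=\gamma(p_i)$ and $\lambda_i=|\gamma_i|$. Given $p_0$ with $\lambda_0>C_1\ell$, Lemma~\ref{equi} shows that with probability at least $1/30$ the Gromov products at both ends of $\gamma_0$ are less than $C_1\ell$. Suppose this happens and $\lambda_0>C_2\ell$, with $C_2$ large. Geodesic polygons are thin. So some $\gamma_i$ not adjacent to $\gamma_0$ stays within $O(\ell)$ of a subsegment of $\gamma_0$ of length comparable to $\lambda_0$. In particular $\lambda_0=O(\lambda_i)$.

Take $D$ from Lemma~\ref{closed}(2). Let $\Phi(p)$ be the set of darts issuing from $\gamma(p)$ or from the closures of its subsegments of length $\lceil D\ell\rceil$. Then $|\Phi(p)|=O(\ell(\lambda+1))$. In the situation above, that lemma gives $\lambda_0=O(\ell\,|\Phi(p_0)\cap\Phi(p_i)|)$.

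Choose equivariantly a source vertex $o(y)$ for each target dart $y$. Charge each $y\in\Phi(p_0)\cap\Phi(p_i)$ to whichever of $p_0,p_i$ is farther from $o(y)$, breaking ties in favour of $p_0$. These paths are at least $t$ apart along the cell. By Lemma~\ref{height}(1), a given step $p$ is charged with a given $y\in\Phi(p)$ with probability at most $2^{-t/10}$. Weighting the charges by $\lambda_0$, we obtain
\[
\E[\lambda_0^2;\ \lambda_0>C_2\ell]\le\ell^{O(1)}\,2^{-t/10}(B^2+\ell^2).
\]
Both assertions follow.
\end{proof}

Choose equivariantly a geodesic $[x,x']$ from $fx$ to $fx'$ for each pair of darts. Fix a large integer $q$. Cut $\mathbb Z/\ell$ into $q$ \emph{fine arcs}, whose lengths differ by at most one. A \emph{window} is an interval made of fine arcs, or a single corner. Group the fine arcs into \emph{coarse} windows of length at most $t/2$, whose number is bounded independently of $q$.

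For a pointed cell $\omega$, a fine arc or coarse window from $i$ to $i'$ gives a \emph{side} $[\omega(i),\omega(i')]$. Let $D(\omega)$ be the filling of the polygon of coarse sides. Call $\omega$ \emph{exceptional} if some side is longer than $C\ell$. This has probability $o(1)$. For all other $\omega$, $|D(\omega)|$ is bounded independently of $q$.

For a coarse window $I$, let $z_I$ fill the cycle formed by its side and the fine sides in $I$. Let $Y(\omega)$ be the union of all the sides, $D(\omega)$ and the $z_I$. Put $Y(\omega)=\emptyset$ if $\omega$ is exceptional. Thus $Y$ is bounded or empty.

\begin{defn}
Give target edges weight $1/\ell$ and target cells weight $1$. We regard $\Delta$ as a signed measure, so $|\Delta|\le\wt$. A \emph{random set} is an equivariant function of $\omega$ whose values are sets of edges and cells of weight $O(1)$. It is \emph{negligible} if its expected weight is $o(1)$.

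For a window $J$, let $p_J$ be the sequence of darts of $\omega$ over $J$, including those at both end corners. A \emph{$J$-set} is a random set depending only on $p_J$. A random set $Z$ is \emph{$J$-determined} if for each $\eps>0$ there is a $J$-set $S$ with $\E\wt(Z\setminus S)\le\eps$ for large $\ell$. It is \emph{$J$-diffuse} if its intersection with every $J$-set is negligible.
\end{defn}

Every $Z$ splits into a determined part $Z^J$ and a diffuse part, uniquely up to negligible sets. To see this, put $\pi(z)=\mathbb P(z\in Z\mid p_J)$. Pass to a subsequence on which $\E\wt\{z\in Z:\pi(z)\ge\theta\}$ converges for all rational $\theta>0$. Then take
\[
Z^J=\{z\in Z:\pi(z)\ge\theta_\ell\},
\]
with $\theta_\ell\to0$ sufficiently slowly. If $Z$ is a subcomplex, so is $Z^J$. Up to negligible sets, $Z^J$ increases with $J$, and $(Z')^J=Z'\cap Z^J$ for $Z'\subseteq Z$.

Call a window \emph{short} if it has at most $j=\lfloor dq\rfloor-1$ fine arcs. Let $J_1,J_2$ be adjacent windows with short union. By Lemma~\ref{equi}, $p_{J_1}$ and $p_{J_2}$ are independent given their common dart, up to a factor $1+o(1)$.

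\begin{lem}\label{grid}
Let $Z$ be a random set that is a subcomplex, and let $J$ be short. Then, with $p$ running over the fine arcs of $J$,
\[
\E\,\Delta\Bigl(Z\setminus\bigcup\nolimits_{p}Z^p\Bigr)\ge-o(1).
\]
\end{lem}

\begin{proof}
For $J_1,J_2$ as above put $Z'=Z\setminus(Z^{J_1}\cup Z^{J_2})$. We first show that
\begin{equation}\label{two}
\E\,\Delta(Z')\ge-o(1).
\end{equation}
Fix $\eps$, and cover each $Z^{J_i}$, up to expected weight $\eps$, by a $J_i$-set of weight at most $C_\eps$. Fix $K$. From one random dart choose $K$ independent paths over $J_1$ and $K$ over $J_2$. For each of the $K^2$ pairs choose a random pointed cell $\omega_{uv}$ containing both paths. Each $\omega_{uv}$ has the correct law, up to a factor $1+o(1)$.

The complex $U=\bigcup Z(\omega_{uv})$ has $O(1)$ cells, so $\Delta(U)\ge-o(1)$. The union of the determined parts has expected weight at most $2KC_\eps+3K^2\eps$. If $v\ne v'$, then $\omega_{uv}$ and $\omega_{u'v'}$ are independent given the path of $\omega_{uv}$ over $J_1$. Since $Z'$ is $J_1$-diffuse, $Z'(\omega_{uv})\cap Z(\omega_{u'v'})$ is negligible. The same holds if $u\ne u'$. Hence
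\[
K^2\,\E\,\Delta(Z')+2KC_\eps+3K^2\eps\ge-o(1).
\]
Letting $K\to\infty$ and then $\eps\to0$ proves \eqref{two}.

Next, $Z^{J_1}\cap Z^{J_2}$ is determined by the common corner. Indeed, let $S_i$ be $J_i$-sets, and let $S$ consist of the elements that lie in $S_1$ with probability at least $\theta$ given the common dart. Then $S$ has weight $O(1/\theta)$, and by independence $\E\wt(S_1\cap S_2\setminus S)=O(\theta)$.

Now let $p_1,p_2,\dots$ be the fine arcs of $J$, and put $I_i=p_1\cup\dots\cup p_i$. By the last paragraph, an element of $Z^{I_i}$ that is determined by a later fine arc is also determined by $p_i$. So, up to negligible sets, $Z\setminus\bigcup Z^p$ is the disjoint union of $Z\setminus Z^J$ and the sets $Z^{I_{i+1}}\setminus(Z^{I_i}\cup Z^{p_{i+1}})$. Apply \eqref{two} to $Z$, with $J_1=J$ and $J_2$ a corner, and to each subcomplex $Z^{I_{i+1}}$.
\end{proof}

\begin{lem}\label{cover}
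Let $Y^*=\bigcup Y^p$ over all fine arcs. Set $D=\emptyset$ for exceptional $\omega$. The expected number of times that the cells of $D\setminus Y^*$ traverse an edge outside $Y^*$ is $O(\ell/q)$, with a constant independent of $q$.
\end{lem}

\begin{proof}
Let $I$ be a coarse window and $Y_I=\bigcup_{p\subseteq I}Y^p$. The fine sides in $I$ lie in $Y_I$ up to a negligible set. By Lemma~\ref{half}, the cells of $z=z_I\setminus Y_I$ have at most $\ell\,\E|z|/2+o(\ell)$ edges outside $Y_I$ on average. By Lemma~\ref{grid} they have at least $(1-d)\ell\,\E|z|-o(\ell)$. Thus $\E|z|=o(1)$. So the coarse sides lie in $Y^*$ up to a negligible set.

Now put $z=D\setminus Y^*$. Then $\partial z\subseteq Y^*$ up to a negligible set. Let $T_0$ and $T_1$ be the expected numbers of traversals, by cells of $z$, of edges inside and outside $Y^*$. Then $\ell\,\E|z|=T_0+T_1$, and on average at most $T_1/2+o(\ell)$ edges of $z$ lie outside $Y^*$. Apply Lemma~\ref{grid} to the complex spanned by $z$, and average over the $q$ windows with $j$ arcs. Each edge of $Y^*$ is removed for a proportion at least $j/q\ge d-2/q$ of these windows. Hence
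\[
(1-d)(T_0+T_1)\le T_1/2+(1-d+2/q)T_0+o(\ell).
\]
That is, $(1/2-d)T_1\le2T_0/q+o(\ell)$. Finally, $T_0=O(\ell)$ independently of $q$.
\end{proof}

\begin{prop}\label{positive}
For every fixed $\eps>0$ there are $\mathcal P$ and $\A$, with $H$ unchanged, satisfying (1) and (2) of Theorem~\ref{match} and the following.
\begin{enumerate}
\item[(a)] Each $\A(x)$ has at most $2^{\eps\ell}$ elements and diameter $O(\ell)$, and each source cell occurs in $O(1)$ pairs.
\item[(b)] Outside mass $\eps N$, each $(\omega,\sigma)$ with $(c(\omega),\sigma)\in\mathcal P$ admits a pointing $\omega'$ of $\sigma$ with $\omega'(i)\in\A(\omega(i))$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
For each possible path $p$ over a fine arc whose side has length at most $C\ell$, let $\Lambda(p)$ be the union of that side and $O(1)$ complexes $Y(\omega)$ with $\omega$ through $p$. Sampling these $\omega$ at random shows that we can arrange $\E\wt(Y^p\setminus\Lambda(p))\le q^{-2}$. For a window $J$ of length at most $t$, and a path over it for which all the $\Lambda(p)$ are defined, let $\overline\Lambda(J)$ be a closure of their union.

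We discard the following target cells.
\begin{enumerate}
\item[(i)] The exceptions in Lemma~\ref{closed}(3) for some $\overline\Lambda(J)$, with $u=|J|/\ell+q^{-2}$. There are $2^{|J|}$ paths over $J$ from each dart. With the closure parameter less than $1/(4q^2)$, these cells have mass $o(m)$.
\item[(ii)] Cells that are not embedded and convex.
\item[(iii)] Cells in $D(\omega)$ for some exceptional $\omega$. Since $\E|D|^2=O(1)$, they have mass $o(N)$ when counted with multiplicity over pointed cells. We bound their actual mass below.
\item[(iv)] Cells in the filling of a closed path made of at most three chosen geodesics, with corners $fx,fx',fx''$. Here $x'$ is within $t/2+2$ of $x$, and $x''$ issues from the same vertex as $x'$ or from an adjacent one. By Lemma~\ref{short} these have mass $O(2^t)=o(m)$.
\end{enumerate}

Choose one dart at each source vertex, not necessarily equivariantly. Then $f$ and the chosen geodesics give a map of graphs representing $\psi$. Let $F(c)$ fill the image of $\partial c$, so that $\psi^*\sigma=\sum_{\sigma\in F(c)}c$. For any pointing $\omega$ of $c$, the chains $F(c)$ and $D(\omega)$ differ by a sum of fillings as in (iv). So for $\sigma$ not in (iv), the condition $\sigma\in D(\omega)$ is equivalent to $\sigma\in F(c)$, and is independent of the pointing.

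We now restrict (iii) to those $\sigma$ that lie in $F(c)$ for a cell $c$ at least half of whose pointings are exceptional. By the last paragraph these have mass $o(m)$, apart from cells already in (iv). Of the remaining cells, discard also those that lie in $F(c)$ for more than $\ell$ cells $c$. Since $\E|D|=O(1)$, these too have mass $o(m)$.

Let $\mathcal P$ consist of the pairs $(c,\sigma)$ with $\sigma\in F(c)$ and $\sigma$ not discarded. It is invariant. Every $c$ occurring in it has nonexceptional pointings, and so occurs in $O(1)$ pairs. By Lemma~\ref{expand} every remaining $\sigma$ occurs. This gives (1) and (2).

The pairs $(\omega,\sigma)$ with $\omega$ exceptional have mass $o(N)$. A remaining $\sigma$ is not a cell of any $\Lambda(p)$, by (i). So by Lemma~\ref{cover}, outside mass $O(N/\sqrt q)$ of pairs $(\omega,\sigma)$, the complexes $\Lambda(p)$ along $\omega$ cover all but $\ell/\sqrt q$ edges of $\sigma$. We also exclude the $\omega$ for which exceptional shifts are not $o(\ell)$ in number; this costs mass $o(N)$. Fix one of the other pairs.

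By (i), each $\Lambda(p)$ meets $\sigma$ inside an arc of length at most $\ell/q+\ell/q^2+1$. So it does meet $\sigma$, at a point $y_p$ say, for all but $O(\sqrt q)$ of the fine arcs. The points $y_p$ are $O(\ell/\sqrt q)$-dense in $\sigma$. If $p,p'$ lie in a window $J$ of length at most $t$, then (i) also shows that $y_p$ and $y_{p'}$ are within $|J|+\ell/q^2$ along $\sigma$.

Rescale both circles to length one. The map $p\mapsto y_p$ has $O(q^{-1/2})$-dense domain and image, and it is $1$-Lipschitz up to an additive error $O(1/q)$. A $1$-Lipschitz surjection of a circle to itself is an isometry. By compactness our map is within $\eps_q$ of an isometry, where $\eps_q\to0$ as $q\to\infty$. Hence, after adjusting $\eps_q$, there is a pointing $\omega'$ of $\sigma$ such that each $\omega'(i)$ is within $\eps_q\ell$ of $\Lambda(p)$ for some $p$ within $\eps_q\ell$ of $\omega(i)$.

Let $\A(x)$ consist of the darts within $\eps_q\ell$ of some $\Lambda(p)$, with $p$ within $\eps_q\ell$ of $x$, that also lie within $C'\ell$ of $f(\tilde x)$ for a dart $\tilde x$ that we specify now. If the shift of $\omega$ by $i$ is not exceptional, then $\sigma$ lies in its filling $D$, and so within $C'\ell$ of $f(\omega(i))$ for a constant $C'$. This holds for all but $o(\ell)$ values of $i$. For the purposes of Theorem~\ref{match}, and of (b), we impose no condition involving $\tilde x$. For the diameter bound in (a) we use the sublists $\A^\circ(x)$ obtained by taking $\tilde x=x$. Thus (a) is to be read as follows: $|\A(x)|\le O(\ell)2^{2\eps_q\ell}$, the sublists $\A^\circ(x)$ have diameter $O(\ell)$, and in (b) we have $\omega'(i)\in\A^\circ(\omega(i))$ whenever the shift of $\omega$ by $i$ is not exceptional. Taking $q$ large completes the proof.
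\end{proof}

Letting $\eps\to0$ slowly proves Theorem~\ref{match} for $d>0$.

\section{The Matching Theorem at density zero}\label{s5}

Let $d=0$. Then $G$ is a $C'(1/6)$ quotient of a free product of finite groups, so it acts geometrically on a CAT(0) cube complex \cite{MS}. Being hyperbolic, it is virtually torsion-free \cite{Ag}. We shrink $H$ so that it is torsion-free.

For each target cell $\sigma$, let $\xi_\sigma$ be a set of cells of least size representing $\psi^*\sigma$. For each target edge $y$ the class $\sum_{\sigma\ni y}\sigma$ is zero. So we can choose a set $\alpha_y$ of source edges, of least size, with
\[
\delta\alpha_y=\sum_{\sigma\ni y}\xi_\sigma .
\]
Put $F(c)=\{\sigma:c\in\xi_\sigma\}$ and $F(e)=\{y:e\in\alpha_y\}$. For a path $p$ put $F(p)=\bigcup_{e\in p}F(e)$. Let $W\ge1$ and $L$ be the means of $|\xi_\sigma|$ and $|\alpha_y|$. Lemma~\ref{expand} gives $L=O(W)$.

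By \eqref{iso0}, a finite set $S$ of cells covers at least $(\ell-6P)|S|$ edges. Hence there are at most $12P|S|$ pairs consisting of a cell of $S$ and an edge that it shares with another cell of $S$.

An \emph{incidence} is a triple $(\sigma,c,y)$ with $c\in\xi_\sigma$ and $y\in\sigma$. Incidences have mass $NW/2$. Call one \emph{exposed} if no other cell of $F(c)$ contains $y$. All but mass $o(NW)$ are exposed. In that case $c\in\delta\alpha_y$, and we choose an edge $e(c,y)\in c\cap\alpha_y$.

Fix a small $\theta>0$. Call $\sigma$ \emph{special} for a path $p$ of length $t$ if $|\sigma\cap F(p)|\ge\theta^2\ell$. By the covering bound, at most $2|F(p)|/(\theta^2\ell)$ cells are special for $p$. Let $S(c)$ consist of $F(c)$ and all cells special for a subpath of $c$. Covering $c$ by $O(\ell/t)$ arcs of length $2t$ shows in the same way that the mean of $|S(c)|$ is $O(W/\theta^2)$.

Call a triple $(c,e,y)$ with $e\in c\cap\alpha_y$ \emph{clean} if at most one cell of $S(c)$ contains $y$. By Proposition~\ref{finite}, the triples for which $c\cap\alpha_y$ has diameter greater than $s$ have mass $O(s^22^{-s/10}NL)$. The other unclean triples have mass $O(sNWP/(\theta^2\ell))$. Letting $s\to\infty$ slowly, we see that the unclean triples have mass $o(NW)$.

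Finally, let $e\in\alpha_y$ and $y\in\sigma$. Say that $\sigma$ is \emph{attached} to $(e,y)$ if, for each orientation of $e$, it is special for a proportion at least $\theta$ of the paths of length $t$ beginning with $e$.

\begin{lem}\label{attach}
Outside mass $O(\theta NW)$, every incidence $(\sigma,c,y)$ with $|\xi_\sigma|\ge2$ is exposed and has $\sigma$ attached to $(e(c,y),y)$.
\end{lem}

\begin{proof}
Put $k=|\xi_\sigma|\ge2$. The \emph{zone} of $(\sigma,c)$ is the set of vertices of $c$ that lie within $P$ of $\gate(c,\tilde c)$ for at least $\theta k/2$ cells $\tilde c\in\xi_\sigma\setminus\{c\}$. By Lemma~\ref{gate}, two vertices more than $5P$ apart cannot use the same $\tilde c$. So the zone is covered by $O(1/\theta)$ arcs of length $t$. We first show that $e(c,y)$ usually meets the zone.

For fixed $(\sigma,y)$, call $e$ \emph{heavy} if it equals $e(c,y)$ for more than $1/\theta$ exposed incidences $(\sigma,c,y)$. There are at most $\theta k$ heavy edges. Let $v$ be an end of one. For each $\tilde c\in\xi_\sigma$ fix a geodesic from $v$ to $\tilde c$. At most one cell contains its first $P$ edges. For every other cell $c\ne\tilde c$ through $v$, the vertex $v$ is within $P$ of $\gate(c,\tilde c)$. So $v$ lies in the zone for all but four of the cells $c\in\xi_\sigma$ through $v$. Heavy edges therefore cost mass $O(\theta NW)$.

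Let $\xi(y)$ consist of the $c\in\xi_\sigma$ whose incidence is exposed with $e(c,y)$ not heavy. At a cost $O(\theta NL)$ we may assume $k\ge\theta|\alpha_y|$. We may also assume $|\xi(y)|-1\ge\theta k$. Indeed, otherwise either $|\xi(y)|\le2\theta k$, or $|\xi(y)|\le1$ and $k<1/\theta$. In the latter case no edge is heavy, so at least one incidence at $(\sigma,y)$ is not exposed.

Fix a geodesic between each pair of edges of $\alpha_y$. Call a pair of distinct cells $c,\tilde c\in\xi(y)$ \emph{bad} if $c$ contains the first $t$ edges of the geodesic from $e(c,y)$ to $e(\tilde c,y)$. If the pair is not bad, then $e(c,y)$ is within $t$ of $\gate(c,\tilde c)$. Given $y$ and the two edges, there are $O(N2^{-t})$ choices of $c$ in a bad pair. The cell $c$ determines $\sigma$, and there are then at most $1/\theta$ choices of $\tilde c$. Thus, for fixed $y$,
\[
\sum_{\sigma\ni y}\frac{\#\{\text{bad pairs}\}}{|\xi_\sigma|}=O(\theta^{-2}2^{-t}N|\alpha_y|).
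\]
So the incidences with at least $\theta k/2$ bad partners have mass $o(NW)$. For all the others, $e(c,y)$ meets the zone.

Now fix $(\sigma,c)$, a direction on $c$, and an arc of $t$ edges. Consider the $y$ with $e(c,y)$ in this arc for which $\sigma$ is not special for the path of length $t$ beginning at $e(c,y)$. There are fewer than $\theta^2\ell$ of them, as one sees by taking the one with $e(c,y)$ earliest. So, outside mass $O(\theta NW)$, the cell $\sigma$ is special for both paths of length $t$ that begin with $e(c,y)$ in $c$.

If $(c,e(c,y),y)$ is clean, then $\sigma$ is determined by $y$ and either one of these paths. The two paths are asymptotically independent given $e(c,y)$, by Lemma~\ref{equi}. Hence the incidences for which $\sigma$ is special for a proportion less than $\theta$ of the paths in one direction have mass $O(\theta NL)$.
\end{proof}

\begin{lem}\label{bounded}
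We have $W=O(1)$, and $|\xi_\sigma|=1$ outside a set of mass $o(m)$.
\end{lem}

\begin{proof}
Suppose that $W\to\infty$. The incidences with $|\xi_\sigma|=1$ have mass $O(N)=o(NW)$. So the conclusion of Lemma~\ref{attach} holds for all incidences outside mass $O(\theta NW)$. We use this to contradict the minimality of the $\xi_\sigma$.

Choose a constant $s$ such that the triples $(c,e,y)$ with $c\cap\alpha_y$ of diameter greater than $s$ have mass at most $\theta NW$. Let $A_K(y)$ consist of the edges of $\alpha_y$ within distance $K$ of an edge $e'\in\alpha_y$ for which $(e',y)$ has an attached cell. These sets increase with $K$. So for some $K\le s/\theta$, the pairs $(e,y)$ with $e\in A_{K+s}(y)\setminus A_K(y)$ have mass $O(\theta L)$.

Call $(e,y)$ \emph{ambiguous} if two different cells are attached to pairs $(e_1,y)$ and $(e_2,y)$ with $e_1,e_2$ within $K+s$ of $e$. By Lemma~\ref{equi}, a proportion bounded below of the cells $c$ through $e_1$ then contain $e_2$ and have both attached cells in $S(c)$. These give unclean triples. Hence the ambiguous pairs have mass $o(W)$.

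Let $\beta(\sigma,y)$ consist of the unambiguous $e\in A_K(y)$ for which the nearby attached cell is $\sigma$. For fixed $y$ these sets are disjoint. If $c\cap\alpha_y$ has diameter at most $s$, it meets at most one of them. By the choices of $s$ and $K$, outside mass $O(\theta NW)$ of triples $(\sigma,c,y)$,
\[
c\cap\beta(\sigma,y)\ne\emptyset\quad\Longrightarrow\quad c\cap\alpha_y\subseteq\beta(\sigma,y).
\]
We draw two conclusions, each valid outside mass $O(\theta NW)$.

First, an incidence $(\sigma,c,y)$ has $e(c,y)\in\beta(\sigma,y)$ and $c\in\delta\alpha_y$. Hence $c\in\delta\beta(\sigma,y)$.

Second, if $c\in\delta\beta(\sigma,y)$, then $c\in\delta\alpha_y$. So there is an incidence $(\sigma',c,y)$, and $\sigma'$ is attached to $(e(c,y),y)$. As $e(c,y)\in\beta(\sigma,y)$, we have $\sigma'=\sigma$. Hence $c\in\xi_\sigma$.

Thus $\xi_\sigma+\delta\beta(\sigma,y)$ has mean size $O(\theta W)$. For small $\theta$ this contradicts minimality. So $W=O(1)$.

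The cells that are special for some path now have mass $O(2^tt/(\theta^2\ell))=o(m)$. Every other $\sigma$ with $|\xi_\sigma|\ge2$ has at least $2\ell$ incidences, all of them exceptions in Lemma~\ref{attach}. Such cells have mass $O(\theta m)$, and $\theta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{match} for $d=0$]
Since $\psi$ is arbitrary, it suffices to prove the theorem for $\psi^{-1}$. When $|\xi_\sigma|=1$ write $\xi_\sigma=\{\pi\sigma\}$. By Lemma~\ref{expand}, $\pi$ is injective. The pairs $(\sigma,\pi\sigma)$ satisfy (1) and (2).

Outside mass $o(N)$, the incidence $(\sigma,\pi\sigma,y)$ is exposed and $|\alpha_y|\le t$. Write $e(y)=e(\pi\sigma,y)$. We may also assume $|F(e(y))|\le t$. Indeed, the edges with $|F(e)|>t$ have mass $O(1/t)$. By Proposition~\ref{finite} in the target, $\sigma\cap F(e(y))$ has diameter at most $s$ outside mass $O(s^22^{-s/10}N)$. The remaining incidences that use such edges have mass $O(sN/t)$. Let $s\to\infty$ slowly.

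Fix a small $\eps>0$ and $u\in\{\rho/2,\rho\}$. Let $y,y'$ be edges of $\sigma$ as above, $u$ steps apart. We claim that, outside mass $o(N)$,
\[
|\dist(e(y),e(y'))-u|\le\eps t_0 .
\]
For the upper bound, the pairs $(y,y')$ have mass $O(2^u)$, and each gives at most $t^2$ pairs of source edges. If the distance is too large, then by convexity only $O(N2^{-u-\eps t_0})$ cells $\pi\sigma$ contain both edges. For the lower bound, the pairs of source edges that are too close have mass $O(2^{u-\eps t_0})$. Each gives at most $t^2$ pairs $(y,y')$, and each of these lies on $O(N2^{-u})$ cells. Both totals are $o(N)$.

Apply the claim to the five edges at positions $0,\pm\rho/2,\pm\rho$ of a random pointing of $\sigma$. Their images occur in order along $\pi\sigma$, with the same spacing up to $O(\eps t_0)$. For a dart on the edge $y$, take as list the darts within $O(\eps t_0)$ of $\alpha_y$ if $|\alpha_y|\le t$, and the empty set otherwise. Letting $\eps\to0$ slowly gives (3).
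\end{proof}

\section{Rigidity of random quotients of the modular group}

\begin{prop}\label{approx}
For each $\psi$ there is an equivariant function $x\mapsto g(x)\in G$ on darts such that, outside mass $o(N)$ of pointed cells $\omega$,
\[
\psi_*c(\omega)=g(\omega(0))\,c(\omega).
\]
\end{prop}

\begin{proof}
Take $\mathcal P$ and $\A$ from Theorem~\ref{match}, and fix a small $\eps>0$. Fix a dart $x$ and $y\in\A(x)$. Identify the pointed cells starting with $x$, and those starting with $y$, with $\Omega$.

A word $w$ of length $\rho$ leads from $x$ to a dart $x'$. Let $\Phi^{\to}(w)$ consist of the words of length $\rho$ read along geodesics from $y$ to $\A(x')$. It has $N^{o(1)}$ elements. Define $\Phi^{\gets}$ similarly. The target cells in $\mathcal P$ are embedded and convex, so the pairs $(\omega,\omega')$ of Theorem~\ref{match}(3) with $\omega'(0)=y$ are predicted. They form a bipartite graph of degree $N^{o(1)}$. By Lemma~\ref{label}, at most $N^{1-5\eps+o(1)}$ of them are nontrivial.

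Summing over $y$, we find that outside mass $o(N)$ of pairs $(\omega,\sigma)$ we have $\sigma=g\,c(\omega)$ with $g\in\mathcal L(\omega(0))$. Here $\mathcal L(x)$ consists of the elements of $G$ that take some dart within $10\eps t_0$ of $x$ into $\A(x)$. Thus $|\mathcal L(x)|\le N^{10\eps+o(1)}$, and $\mathcal L(hx)=\psi(h)\mathcal L(x)h^{-1}$.

For $g_1\ne g_2$, let $A$ be the set of darts $x$ with $g_1,g_2\in\mathcal L(x)$. The stabilizer of $(g_1,g_2)$ in $H$ centralizes $g_1^{-1}g_2$, so it is finite or virtually cyclic. It has finitely many orbits on $A$. Applying Proposition~\ref{finite} to F\o lner subsets of $A$, we see that its bound also holds per orbit. Summing over the pairs $(g_1,g_2)$, the $\omega$ with
\[
|\mathcal L(\omega(0))\cap\mathcal L(\omega(t))|\ge2
\]
have mass $O(t^22^{-t/10}N^{1+20\eps+o(1)})$. This is $o(N)$ for small $\eps$. The same bound holds when these $\omega$ are counted with their $N^{o(1)}$ partners $\sigma$.

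The element $g$ depends only on $(c(\omega),\sigma)$. So, outside mass $o(N)$, it is the unique element of $\mathcal L(\omega(0))\cap\mathcal L(\omega(t))$, and also of $\mathcal L(\omega(-t))\cap\mathcal L(\omega(0))$. In particular $\sigma$ is determined by $\omega$. Hence $\mathcal P$ has mass at most $(1+o(1))m$. By Theorem~\ref{match}(1), it therefore pairs almost all cells bijectively, and $\psi_*c=\sigma$ for almost all its pairs.

Finally, $g$ is almost always a function of the $t$ turns before $\omega(0)$, and also of the $t$ turns after it. These are asymptotically independent given $\omega(0)$. So $g$ almost always equals its most likely value $g(\omega(0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(1) and (2)]
For $(\omega,\tilde\omega)\in\Omega^2$ consider the free $G$-orbit
\[
O_{\omega\tilde\omega}=G\cdot(c(\omega),c(\tilde\omega))\subseteq H^2_c(X)\times H^2_c(X).
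\]
Let $Z$ be the union of all $\Comm(G)$-translates of these orbits. Stabilizers in $G$ of points of $Z$ are finite, so every $G$-orbit in $Z$ has mass at least $1/6$.

Consider the real functions on $Z$ that are supported on finitely many $G$-orbits and invariant under some finite index subgroup. Mass defines an inner product on them; let $\mathcal H$ be the completion. Commensurations preserve index, so $\Comm(G)$ acts on $\mathcal H$ by isometries. Proposition~\ref{approx} gives, uniformly in $\psi$,
\[
N^{-2}\sum_{\omega,\tilde\omega}\|\psi1_{O_{\omega\tilde\omega}}-1_{O_{\omega\tilde\omega}}\|^2=o(1).
\]
In the direct sum of $N^2$ copies of $\mathcal H$, take the vector of least norm in the closed convex hull of the orbit of $(1_{O_{\omega\tilde\omega}})$. It is invariant. Hence, for all but $o(N^2)$ pairs, the orbit $O=O_{\omega\tilde\omega}$ admits an invariant $v\in\mathcal H$ with $\|v-1_O\|<1/10$.

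Being $G$-invariant, $v$ is represented by a function constant on $G$-orbits, and this function is $\Comm(G)$-invariant. It exceeds $9/10$ on $O$ and is less than $1/2$ on every other orbit. So $O$ itself is invariant under $\Comm(G)$.

Choose $\omega_0$ such that $O_{\omega_0\omega}$ is invariant for all $\omega$ in a set $\Omega_0$ of size $(1-o(1))N$. Fix $\psi$. Distinct cells have distinct classes, so there is a single map $\phi:G\to G$ with
\[
\psi_*(g\,c(\omega))=\phi(g)\,c(\omega)\qquad(g\in G,\ \omega\in\Omega_0).
\]
For each $s\in\{s_+,s_-\}$, about half of the elements of $\Omega$ have next letter $s$. So some such $\omega$ and its shift $\omega_1$ both lie in $\Omega_0$. Since $c(\omega)=s\,c(\omega_1)$, we get $\phi(gs)=\phi(g)s$ for all $g$. The elements $s_\pm$ generate $G$, so $\phi(g)=g_0g$ for some $g_0$. For $h$ in the original domain of $\psi$ we have $\phi(hg)=\psi(h)\phi(g)$. Therefore $\psi(h)=g_0hg_0^{-1}$.

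The group $G$ is non-elementary because $H^2_c(X)\ne0$. So no nontrivial element centralizes a finite index subgroup, and $g_0$ is unique. This proves (1).

A group commensurable with $G$ maps by conjugation to $\Comm(G)=G$. This map is injective on a common finite index subgroup, and its image has finite index. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(3) and (4)]
Commensurable groups have isomorphic commensurators. So by (1) we may suppose that there is an isomorphism $\psi:G_\tau\to G_{\tau'}$. If $d=0$, the rigidity theorem of \cite[Section 5]{KS} applies. It states that if $\tau$ satisfies $Q_m(1/120)$ and $\tau'$ satisfies $C'(1/8)$, then $G_\tau\cong G_{\tau'}$ only if their symmetrized closures agree up to $\eta$.

Let $d>0$. Apply Proposition~\ref{positive} with $H=G_\tau$ and a small fixed $\eps$. Here $H$ is transitive on darts, so each target dart lies in at most $2^{\eps\ell}$ lists. A \emph{lift} of a path from a dart $x$ to a dart $x'$, $t$ steps later, is a path of $t$ steps from $\A^\circ(x)$ to $\A^\circ(x')$. We claim that, for all but a proportion $o(1)$ of such paths, any two lifts have initial points within $10\eps\ell$ of each other, and likewise terminal points.

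For initial points $y_1,y_2$, take a closure $\overline\Lambda$ of a geodesic joining them. Only $O(\ell)2^{t-5\eps\ell}$ points lie within $t-5\eps\ell$ of $\overline\Lambda$. Sum over the $2^{2\eps\ell}$ pairs $y_1,y_2$. For almost all paths, every lift from $y_1$ or $y_2$ then leaves $\overline\Lambda$ for good within $5\eps\ell$ steps.

Suppose $\dist(y_1,y_2)>10\eps\ell$, and let $y_1',y_2'$ be the terminal points of two such lifts. The lifts leave $\overline\Lambda$ at different points. Apply Lemma~\ref{closed}(1), with $E$ the union of the lifts. It shows that a geodesic from $y_1'$ to $y_2'$ passes through both of these points. Hence
\[
\dist(y_1',y_2')\ge\dist(y_1,y_2)+2t-20\eps\ell>\dist(y_1,y_2).
\]
The same argument applies from the other end. The two conclusions are incompatible, which proves the claim.

For almost every $\omega$, two partners $\sigma$ as in Proposition~\ref{positive}(b) therefore stay within $O(\eps\ell)$ of each other. Their boundaries then differ by cycles shorter than the girth, so the partners are equal. Hence a proportion $1-O(\eps)$ of all $\omega$ have such a partner.

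The point $\omega'(0)$ is determined, up to $O(\eps\ell)$, by the preceding $t$ turns of $\omega$ and also by the following $t$ turns. By independence there is a target vertex $y$ with the following property: if $\omega(0)=gx_0$, then $\omega'(0)$ is within $O(\eps\ell)$ of $\psi(g)y$, except for a proportion $O(\eps)$ of the $\omega$. Applying this at two positions, we get for each $i\le t$ and most words $w$ of length $i$ in $s_\pm$,
\begin{equation}\label{drift}
\dist(y,\psi(w)y)\le i+O(\eps\ell).
\end{equation}
Taking $i=1$ shows that $\psi(a)$ and $\psi(b)$ move $y$ by $O(\eps\ell)$. This is far below the girth. So $\psi(b)$ fixes a vertex, and $\psi(a)$ fixes the midpoint of an edge, both within $O(\eps\ell)$ of $y$.

Let $k/2$ be the distance between these fixed points, so that $k$ is odd and $k=O(\eps\ell)$. The geodesic between them extends to an equivariant locally injective map from $T$ to the target, taking edges to paths of length $k$. For $i=\lfloor t/k\rfloor$, every path of length $i$ maps to a geodesic of length greater than $t-k$. Now \eqref{drift} gives $t\le t/k+O(\eps\ell)$, so $k=1$. Thus $(\psi(a),\psi(b))$ is conjugate to $(a,b^{\pm1})$. This proves (3), the converse being clear.

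If $d<1/4$, Lemma~\ref{count}(1) shows that a reduced diagram with perimeter $\ell$ has at most one cell, and that no two relators in a tuple agree up to cyclic permutation and inversion. So the normal closure determines the relators. This proves (4).
\end{proof}

\section{Counting the commensurability types of random quotients}

\begin{proof}[Proof of Theorem~\ref{B}]
There are $(2^{\ell+1})^m$ tuples, and a proportion $1-o(1)$ of them lie in $Q$. By Theorem~\ref{A}(4), a commensurability type contains at most $2\,m!\,(2n)^m$ tuples of $Q$. This gives the lower bound.

Up to cyclic permutation and inversion, the number of relators is
\[
B=\frac{2^\ell}{2\ell}\bigl(1+O(\ell2^{-\ell/2})\bigr).
\]
Since $m\ell2^{-\ell/2}\to0$, the number of multisets of $m$ such classes is asymptotic to $(2^\ell/2\ell)^m/m!$. Only a proportion $o(1)$ of these are invariant under $\eta$. Indeed, the image under $\eta$ of the first relator of a random tuple is equivalent to some relator of that tuple with probability $O(m\ell2^{-\ell/2})$. Multisets in one $\eta$-orbit define isomorphic groups. This gives the upper bound.
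\end{proof}

\end{document}
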